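\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\obs}{\mathtt{obs}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\m}{\mathtt m}
\newcommand{\n}{\mathtt n}
\newcommand{\rr}{\mathtt r}
\newcommand{\tob}{\to_{\mathtt b}}
\newcommand{\To}{\Rightarrow}
\newcommand{\Tos}{\Rightarrow_{\mathsf s}}
\newcommand{\fire}[1]{{\downarrow}_{#1}}
\newcommand{\bu}{\bullet}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sel}{sel}

\title{Asymptotic Normalization for Every Observation}
\author{Claude}
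\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The limit of an infinite computation depends on what is observed. Faggian and
Guerrieri gave a normalizing strategy for the probabilistic $\lambda$-calculus
when one observes the distribution on normal forms. We remove the dependence on
the observation. Both in Call-by-Value and in Call-by-Name, we construct a
computable strategy that fires one redex at a time, chosen from the current term
alone, and converges to the greatest limit of \emph{every} observation.

The construction rests on an abstract theorem: an effective rewriting system with
a computable Z-map has a computable one-step cofinal strategy. In particular the
pure $\lambda$-calculus has one, which answers the cofinality part of Problem~8
in the TLCA list of open problems.
\end{abstract}

\section{Introduction}

A probabilistic program may reach its result only in the limit, and so may a
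program that prints a stream or unfolds a B\"ohm tree. Quantitative abstract
rewriting systems \cite{Fag22,AB02} describe these situations by adding to a
rewrite relation an \emph{observation}, a measure of information that never
decreases along a reduction. Every reduction sequence then has a limit. A strategy
is \emph{asymptotically normalizing} if it always attains the greatest limit.

\paragraph{From one observation to all.}
The main theorem of Faggian and Guerrieri \cite{FG22} provides such a strategy for
the Call-by-Value (CbV) probabilistic $\lambda$-calculus, and likewise for
Call-by-Name (CbN). The observation is the subdistribution on normal forms. Their
strategy fails for other observations (Example~\ref{ex:fail}), and for B\"ohm
trees in the pure calculus they use a different, multi-step strategy. We prove
that one strategy suffices:

\begin{quote}\em
In the CbV and in the CbN probabilistic $\lambda$-calculus, there is a computable
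choice of one redex in each non-normal term whose full lifting to
multi-distributions is asymptotically normalizing for every observation.
\end{quote}

\paragraph{The obstacle is memory.}
A strategy is normalizing for every observation exactly when it is \emph{cofinal},
that is, when every reduct of the starting point reduces to some point of its run.
Cofinal sequences exist in every countable confluent system \cite{Klop80}, so the
existence of greatest limits is not the difficulty. In the $\lambda$-calculus they
can be computed by firing many redexes at once, or by keeping a queue of pending
redexes. The probabilistic strategy of \cite{FG22} fires one redex in each term
and remembers nothing, and we keep both constraints.

Under these constraints the question is hard even without probabilities. Statman
\cite{Sta97} constructed a computable one-step cofinal strategy for combinatory
logic, answering a question of Barendregt \cite[13.6.6]{Bar84}. Whether this
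carries over to the $\lambda$-calculus is part of Problem~8 in \cite{TLCA}, and we
know of no earlier solution.

\paragraph{Content and contributions.}
Section~\ref{sec:qars} relates observations to cofinality.
Section~\ref{sec:abstract} proves the abstract theorem on one-step cofinal
strategies, and Section~\ref{sec:lambda} applies it to $\beta$- and
$\beta_v$-reduction. Section~\ref{sec:cbv} proves the main theorem for the
probabilistic CbV calculus, and Section~\ref{sec:cbn} treats CbN. Two syntactic
lemmas and the analysis of the scheduler are proved in the appendix.

\subsection{Two examples}
Let $I=\lambda x.x$, $\Delta=\lambda x.xx$ and
$\Delta_\oplus=\lambda x.(I\oplus xx)$. Both examples are in CbV.

\begin{example}\label{ex:fail}
The term $(\Delta\Delta)(\lambda z.Iz)$ reduces to $N=(\Delta\Delta)(\lambda z.z)$,
which reduces only to itself. The probability of being $N$ is therefore an
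observation, with greatest limit $1$. The strategy of \cite{FG22} gives priority
to redexes outside abstractions. It fires $\Delta\Delta$ forever and has limit $0$.
\end{example}

\begin{example}
Let $P=\Delta_\oplus\Delta_\oplus$, so that $P\to I\oplus P\to[\half I,\half P]$.
Suppose that a strategy tosses each coin as soon as it appears. From $zPP$ it
reduces one copy of $P$, and returns to $zPP$ with probability $\half$. Having no
memory, it must pick the same copy again, so on one branch the other copy is never
reduced. This is the additional difficulty of the probabilistic case: a coin toss
can undo earlier $\beta$-steps.
\end{example}

\section{Quantitative Abstract Rewriting Systems}\label{sec:qars}

\paragraph{Basics.}
An \emph{abstract rewriting system} (ARS) is a set $A$ with a binary relation
$\to$. If $t\to^*u$, then $u$ is a \emph{reduct} of $t$. An element is
\emph{normal} if it has no step, and \emph{recurrent} if each of its reducts
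reduces back to it. Reducts of recurrent elements are recurrent.

A \emph{one-step strategy} is a function $G:A\to A$ with $t\to G(t)$ if $t$ is not
normal, and $G(t)=t$ otherwise. The \emph{orbit} of $t$ is the sequence
$\langle G^k(t)\rangle_k$. The strategy is \emph{cofinal} if $t\to^*u$ implies
$u\to^*G^k(t)$ for some $k$.

\paragraph{Limits.}
An \emph{observation} is a map $\obs$ from $A$ to an $\omega$-cpo such that
$t\to u$ implies $\obs(t)\le\obs(u)$. The \emph{limit} of a maximal reduction
sequence $\langle t_n\rangle_n$ is $\sup_n\obs(t_n)$. The greatest limit of a
sequence from $t$, if there is one, is written $\sem t$. The strategy $G$ is
\emph{$\obs$-normalizing} if, for every $t$, $\sem t$ exists and is the limit of
the orbit of $t$. For deterministic strategies this is the notion of \cite{FG22}.

\begin{proposition}\label{prop:cofinal}
A one-step strategy is $\obs$-normalizing for every observation $\obs$ if and only
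if it is cofinal.
\end{proposition}
\begin{proof}
If $G$ is cofinal, every reduct $u$ of $t$ satisfies $\obs(u)\le\obs(G^k(t))$ for
some $k$. So the limit of the orbit bounds all limits from $t$. Conversely, let
$t\to^*u$. Put $\obs(v)=1$ if $u\to^*v$, and $\obs(v)=0$ otherwise. This is an
observation with $\sem t=1$, so the orbit of $t$ contains a reduct of $u$.
\end{proof}

\section{One-Step Strategies and Cofinality}\label{sec:abstract}

An ARS is \emph{effective} if its elements are (coded by) the natural numbers,
$\to$ is semi-decidable, and normality is decidable. A \emph{Z-map}
\cite{DvO08,vO21} is a function $t\mapsto t^\bu$ such that $t\to^*t^\bu$ and
\[ t\to u \quad\text{implies}\quad u\to^*t^\bu\to^*u^\bu . \]
We write $t^{\bu n}$ for its $n$-th iterate. The following facts are known
\cite{vO21}.

\begin{lemma}\label{lem:Z}
In an ARS with a Z-map:
\begin{enumerate}
\item $t\to^*u$ implies $t^\bu\to^*u^\bu$;
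\item every reduct of $t$ reduces to some $t^{\bu n}$, and so $\to$ is confluent;
\item if $t^\bu\to^*t$, then $t$ is recurrent.
\end{enumerate}
\end{lemma}
\begin{proof}
Point 1 is by induction on the reduction. Using it, a second induction shows that
$t\to^n u$ implies $u\to^*t^{\bu n}$. For point 3, point 1 gives
$t^{\bu(n+1)}\to^*t^{\bu n}$ for all $n$, and point 2 concludes.
\end{proof}

\begin{theorem}[Main, abstract]\label{thm:abstract}
Every effective ARS with a computable Z-map has a computable one-step cofinal
strategy.
\end{theorem}

\subsection{A construction by finite extensions}

We fix the strategy on finitely many elements at a time. The danger is that early
choices close off every exit from some region of the reduction graph. The Z-map
provides a finite certificate that this has not happened.

\begin{definition}
A \emph{plan} is a finite partial function $f$ with $t\to f(t)$ for all
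$t\in\dom f$. An \emph{$f$-path} is a reduction sequence in which every step from
an element $t\in\dom f$ goes to $f(t)$. The plan is \emph{safe} if, for each
$d\in\dom f$, some $f$-path leads from $d$ to a reduct of $d^\bu$.
\end{definition}

\begin{lemma}[Safe plans lose nothing]\label{lem:safe}
If $f$ is safe and $t\to^*u$, then some $f$-path leads from $t$ to a reduct of $u$.
\end{lemma}
\begin{proof}
By induction on the number of reducts of $t$ in $\dom f$. If the reduction
$t\to^*u$ avoids $\dom f$, it is an $f$-path. Otherwise let $d$ be its first
element in $\dom f$. By safety, an $f$-path leads from $t$ through $d$ to some $z$
with $d^\bu\to^*z$.

If $z\to^*d$, then $d$ is recurrent by Lemma~\ref{lem:Z}. Since $d\to^*u$, the
element $d$ is itself a reduct of $u$, and we are done. If not, $z$ has fewer
reducts in $\dom f$ than $t$ has. Apply the induction hypothesis to $z$ and a
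common reduct of $z$ and $u$.
\end{proof}

\begin{lemma}[Extension]\label{lem:ext}
For every safe plan $f$ and every $t$ there is a safe plan $g\supseteq f$ such that
\begin{equation}\tag{$*$}
t \text{ is normal or in }\dom g,\qquad\text{and}\qquad
t^\bu\to^*g^k(t)\text{ for some }k\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
We first find an $f$-path $v=(v_0,v_1,\dots)$ from $t$, without repetitions, such
that
\begin{itemize}
\item[($\dagger$)] every reduct of $t$ reduces to $v_j$ for all large $j$, or to
the last element if $v$ is finite.
\end{itemize}
Suppose that $t$ has a recurrent reduct. By Lemma~\ref{lem:safe}, some $f$-path
leads from $t$ to a recurrent element. Take a shortest one; confluence gives
($\dagger$).

Suppose that it has none. Lemma~\ref{lem:safe} gives $f$-paths
$t=u_0\to^*u_1\to^*\cdots$ with $u_n^\bu\to^*u_{n+1}$. They are non-empty, since
no $u_n$ is recurrent. We have $t^{\bu n}\to^*u_n$, so their concatenation
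satisfies ($\dagger$). No element occurs in it infinitely often, because by
($\dagger$) that element would be recurrent. Now erase loops: put $v_0=t$, and let
$v_{i+1}$ be the element that follows the last occurrence of $v_i$. This is an
infinite subsequence, so it still satisfies ($\dagger$).

Choose $k$ with $t^\bu\to^*v_k$, taking the last index if $v$ is finite and
$k\ge1$ otherwise. Add to $f$ the pairs $v_i\mapsto v_{i+1}$ for $i<k$. If $k=0$
and $t$ is neither normal nor in $\dom f$, add any step from $t$. The result $g$
is a plan satisfying $(*)$. Moreover $v$ is a $g$-path, and it contains
$\dom g\setminus\dom f$.

It remains to check safety. Let $d\in\dom g$. By Lemma~\ref{lem:safe}, some
$f$-path leads from $d$ to a reduct of $d^\bu$. If it avoids $v$, it is a
$g$-path. Otherwise follow it to its first element $v_i$ on $v$, and continue
along $v$. A common reduct of $d^\bu$ and $v_i$ is a reduct of $t$. So by
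($\dagger$), $d^\bu\to^*v_j$ for some $j\ge i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Safety and $(*)$ are witnessed by finitely many finite reductions, so they are
semi-decidable. Start from the empty plan $f_0$. Given $f_n$, search for a safe
$f_{n+1}\supseteq f_n$ satisfying $(*)$ for $t=n$. The search ends by
Lemma~\ref{lem:ext}, although we never decide which case of its proof applies.

Let $G$ be the union of the $f_n$, extended by the identity on normal elements. It
is a computable one-step strategy, and each $t$ satisfies $t^\bu\to^*G^k(t)$ for
some $k$. By Lemma~\ref{lem:Z}(1) and induction on $n$, each $t^{\bu n}$ reduces to
an element of the orbit of $t$. By Lemma~\ref{lem:Z}(2), $G$ is cofinal.
\end{proof}

\begin{remark}[Confluence is not sufficient]
Take elements $z$, $a_e$ and $b_{e,i,n}$, for $e,n\in\mathbb N$ and $i\in\{0,1\}$.
Put $a_e\to b_{e,i,0}$ and $b_{e,i,n}\to a_e$. Put $b_{e,i,n}\to b_{e,i,n+1}$ if
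Turing machine $e$ has not halted within $n$ steps, and $b_{e,i,n}\to z$ if it has
halted with output $i$. This ARS is effective and confluent. If machine $e$
outputs $i$, a cofinal one-step strategy must send $a_e$ to $b_{e,i,0}$. It thus
separates two computably inseparable sets, and is not computable.
\end{remark}

\section{Cofinality in CbV and CbN $\lambda$-calculi}\label{sec:lambda}

Terms and values are given by
\[ M::=x\mid\lambda x.M\mid MM\mid M\oplus M,\qquad V::=x\mid\lambda x.M .\]
We write $\tob$ for the closure under all contexts of $(\lambda x.P)Q\mapsto P[Q/x]$,
where $Q$ is a value in CbV and arbitrary in CbN. For $\tob$, the symbol $\oplus$
is inert. The \emph{code} of a term is its number in a fixed computable bijection
with $\mathbb N$. For coding we use de Bruijn notation, so subterms under binders
also have well-defined codes.

The complete development $M^\bu$ is defined by
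$((\lambda x.P)Q)^\bu=P^\bu[Q^\bu/x]$ on redexes, and commutes with the term
constructors otherwise. We use the standard properties of parallel reduction
$\Rrightarrow$ \cite{Tak95}:
\[ {\tob}\subseteq{\Rrightarrow}\subseteq{\tob^*},\qquad M\Rrightarrow M,\qquad
M\Rrightarrow N\text{ implies }N\Rrightarrow M^\bu .\]
Their proofs are the same in CbV, since values are closed under reduction and
substitution of values. If $M\tob N$, the last property gives
$N\Rrightarrow M^\bu$, and then $M^\bu\Rrightarrow N^\bu$. So $\bu$ is a computable
Z-map, and Theorem~\ref{thm:abstract} applies.

\begin{corollary}\label{cor:lambda}
Both $\beta$-reduction and $\beta_v$-reduction have a computable one-step cofinal
strategy, on pure terms and on terms with $\oplus$.
\end{corollary}

From now on, $G$ denotes such a strategy for $\tob$.

\section{Probabilistic $\lambda$-calculi and Asymptotic Normalization}\label{sec:cbv}

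\paragraph{Syntax.}
We use the calculi of \cite{FR19,FG22}. A \emph{multi-distribution} is a finite
multiset $\m=[p_iM_i]_i$ with $p_i>0$ and $\sum_ip_i\le1$. \emph{Surface contexts}
are
\[ E::=\square\mid EM\mid ME\quad\text{(CbV)},\qquad
   E::=\square\mid\lambda x.E\mid EM\quad\text{(CbN)} .\]
The steps are $M\to[N]$ for $M\tob N$, and
$E[A\oplus B]\to[\half E[A],\half E[B]]$. A \emph{surface redex} is a redex of
either kind in a surface context. If $M$ has one at position $q$, then $M\fire q$
is the result of firing it.

We write $\m\To\n$ if $\n$ results from performing one step in each of some
(possibly none) of the terms of $\m$ and multiplying out the weights. We write
$\Tos$ if only surface redexes are fired. Operations on terms extend linearly to
multi-distributions, and $\To^*$ is compatible with weighted sums.

A \emph{term strategy} $F$ chooses a redex in each non-normal term. We write $F(M)$
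for the result of firing it, and put $F(M)=[M]$ if $M$ is normal. The linear
extension $F(\m)$ is the \emph{full lifting}; it is a one-step strategy for $\To$.
A \emph{branch} is an infinite sequence $M_0,M_1,\dots$ in which $M_{i+1}$ is a
term of $F(M_i)$. We regard the fired redexes as part of the branch.

The rest of this section is in CbV.

\begin{lemma}[Commutation; Appendix~\ref{app:syntax}]\label{lem:comm}\leavevmode
\begin{enumerate}
\item Let $M$ have a surface redex at $q$, and let $M\to\m$ fire another redex.
Then every term of $\m$ has a surface redex at $q$, and $M\fire q\To^*\m\fire q$.
\item $\m\To^*\n$ implies $\m^\bu\To^*\n^\bu$.
\end{enumerate}
\end{lemma}

\subsection{Loud and quiet steps}

We separate the steps that change the outer shape of a term from those that do
not. The latter will be left to $G$. Define the \emph{skeleton size} by
\[ s(V)=0,\qquad s(MN)=s(M)+s(N)+1,\qquad s(M\oplus N)=s(M)+s(N)+2 .\]
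Then $s(P[V/x])=s(P)$. The terms with $s=1$ are the \emph{pairs} $VV'$. The
\emph{leaves} of a term are the values in it that are not under a $\lambda$.

A surface redex is \emph{loud} if firing it changes $s$. Its \emph{sign} is
positive if $s$ increases, and negative otherwise. Thus every $\oplus$-redex is
negative, and a surface redex $(\lambda x.P)V$ is loud exactly when $s(P)\ne1$. A
loud redex stays loud, at the same position, when another loud redex is fired.

\begin{definition}[Components]
The \emph{components} of a term are the following disjoint subterm occurrences.
\begin{itemize}
\item A value, or a pair that is not a loud redex, is its own only component.
\item The components of a loud redex $(\lambda x.P)V$ are $V$ and the leaves of $P$.
\item The components of $A\oplus B$ are its leaves.
\item The components of any other application $PQ$ are those of $P$ and of $Q$.
\end{itemize}
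The term $M^\circ$ is obtained by replacing each component $X$ of $M$ with $X^\bu$.
A \emph{quiet step} is a $\tob$-step in a component. It is \emph{arming} if it turns
a pair component into a loud redex.
\end{definition}

Note that a surface redex which is not loud is a component.

\begin{lemma}[Quiet steps]\label{lem:quiet}
A quiet step preserves $s$. It preserves each loud redex, with its position, its
sign and the skeleton size of its contracta. A non-arming quiet step creates no
loud redex, and the components before and after it correspond one to one. A
sequence of quiet steps contains finitely many arming steps.
\end{lemma}
\begin{proof}
A quiet step turns a value into a value, or a pair into a pair. Inside a loud
redex it acts only on the values listed in the definition. So the classification
of subterms changes only when a pair component becomes loud. That pair is then
replaced, in the list of components, by values, and the number of pair components
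drops.
\end{proof}

The redexes outside the components can all be reached by surface steps:

\begin{lemma}[Appendix~\ref{app:syntax}]\label{lem:outer}
For every $M$ there is $\rr$ with $[M^\circ]\Tos^*\rr$ and $[M^\bu]\To^*\rr$.
\end{lemma}

\paragraph{Quiet runs.}
A component $X$ is \emph{idle} if its $G$-orbit returns to $X$ without visiting a
greater code. This is decidable, and it includes the $\tob$-normal components. By
cofinality, an idle $X$ satisfies $X^\bu\tob^*X$. An orbit without idle elements has
no repetitions, since the greatest element of a cycle is idle.

A term is \emph{idle} if all its components are. Otherwise its \emph{quiet
successor} is obtained by applying $G$ to the non-idle component of least code,
taking the leftmost in case of a tie. The \emph{quiet run} of a term iterates this
operation, and stops if it reaches an idle term.

A \emph{round} is a segment $M_a,\dots,M_b$ of a quiet run, with $a\le b$ and
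without arming steps, such that $X^\bu\tob^*X'$ for each component $X$ of $M_a$ and
its counterpart $X'$ in $M_b$. In particular $M_a^\circ\tob^*M_b$. An idle term is a
round by itself.

\begin{lemma}\label{lem:round}
Every quiet run contains a round. Along an infinite quiet run, the codes tend to
infinity.
\end{lemma}
\begin{proof}
A finite run ends in an idle term. Consider an infinite run, after its last arming
step. Each component follows its $G$-orbit and stops if it becomes idle. Some
component is reduced infinitely often, and the code of any such component tends to
infinity. The run is therefore not eventually periodic. Being deterministic, it has
no repetitions, so its codes tend to infinity.

Since the least code has priority, a component that is reduced only finitely often
ends up idle. Cofinality of $G$ now gives a round.
\end{proof}

\subsection{The strategy}

\paragraph{Bands.}
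Being a round is semi-decidable. So from $M$ we can compute an initial segment of
its quiet run that contains a round; call it the \emph{preview} of $M$. Compute
numbers $0=c_0<c_1<\cdots$ such that, whenever $M$ has code below $c_i$, all terms
in its preview and in its one-step reducts have code below $c_{i+1}$. A term is in
\emph{band} $i$ if its code lies in $[c_i,c_{i+1})$. Thus a step, or a whole
preview, goes up by at most one band.

A term is \emph{ripe} for the positive sign if it is idle or its band is $0$
modulo $6$. It is ripe for the negative sign if it is idle or its band is $3$
modulo $6$.

\paragraph{Selection.}
A position is \emph{below} $p$ if it has $p$ as a prefix. An \emph{orientation} is
a family $o=(o_d)_{d\ge1}$ of functions $\mathbb N\to\{0,1\}$. For each position $p$
of $M$ that has a loud redex below it, we define a loud redex $\sel(p)$ below $p$
and, if $p$ is not the root, a \emph{colour}. The definition goes from the loud
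redexes upwards.
\begin{itemize}
\item If there is a loud redex at $p$, it is $\sel(p)$. If just one child of $p$ has
a loud redex below it, $p$ inherits the selection of that child. If both children
do, $p$ inherits from the left child when their colours agree, and from the right
child otherwise.
\item The colour of $p$ is $\varepsilon+o_{|p|}(h) \bmod 2$. Here $\varepsilon$ is
$1$ if $\sel(p)$ is positive and $0$ otherwise. The \emph{peak} $h$ is the largest
value of $s(M|_p)$ before or after firing $\sel(p)$.
\end{itemize}
The \emph{selected redex} of $M$ is the selection at the root. By
Lemma~\ref{lem:quiet}, non-arming quiet steps change neither selections nor colours.

\begin{definition}\label{def:F}
The term strategy $F_o$ acts on $M$ as follows.
\begin{enumerate}
\item If $M$ has a loud redex and is ripe for the sign of the selected one, fire the
selected redex. We call this a \emph{loud step}.
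\item Otherwise, if $M$ is not idle, move to its quiet successor.
\item Otherwise, fire the leftmost redex, if there is one.
\end{enumerate}
\end{definition}

\begin{lemma}[Progress]\label{lem:progress}
For every orientation $o$ and every branch of $F_o$:
\begin{enumerate}
\item if some term of the branch has a loud redex, a loud step occurs there or later;
\item the branch contains a round.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise the branch ends with an infinite quiet run whose terms all have a loud
redex. After the last arming step, the selected redex and its sign are constant.
By Lemma~\ref{lem:round} the run visits every sufficiently high band. So it meets a
ripe term, a contradiction.

(2) We may assume that no term of the branch is idle. If there are finitely many
loud steps, the branch ends with an infinite quiet run and Lemma~\ref{lem:round}
applies. Otherwise, consider the bands in which the successive loud steps are fired.
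Suppose that they never increase. Then eventually all loud steps are fired in one
band, so they have the same sign and start from finitely many terms. But $s$ is then
strictly monotone along these terms, which is impossible.

So some loud step is fired in a band $i$, and the next one in a band at least $i+3$.
The term $N$ that follows the first of them is in a band at most $i+1$, and its
preview lies in bands at most $i+2$. The branch follows the quiet run of $N$ until
the next loud step, so it traverses the whole preview.
\end{proof}

The colours make the two children of an application take turns. If a subterm grows
and then shrinks, the two steps have the same peak and opposite signs, so its colour
changes. If it grows forever, its colour must be changed by the orientation.

\begin{proposition}[Fairness; Appendix~\ref{app:fair}]\label{prop:fair}
There is a computable orientation $o$ such that, on every branch of $F_o$, every
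loud redex is eventually fired.
\end{proposition}

Fix this orientation and put $F=F_o$. It is a computable term strategy.

\subsection{Asymptotic normalization}

Write $\n\preceq\m$, read ``$\m$ \emph{absorbs} $\n$'', if $\n\To^*F^k(\m)$ for some
$k$. We must show that every multi-distribution absorbs all its reducts. Since
$F^k(\m)\To F^{k+1}(\m)$, absorption is compatible with weighted sums, and
$\n\preceq\m$ is equivalent to $\n\preceq F(\m)$. Also, $\n'\To^*\n\preceq\m$ implies
$\n'\preceq\m$.

\begin{lemma}[Reduction to branches]\label{lem:branch}
Let $g$ map a set $D$ of terms to multi-distributions. Call $M\in D$ \emph{settled}
if $g(M)\preceq[M]$. Suppose that, for each unsettled $M\in D$, the terms of $F(M)$
are in $D$ and $g(M)\To^*g(F(M))$. Then every unsettled term starts a branch of
unsettled terms.
\end{lemma}
\begin{proof}
Let $M$ be unsettled. If all terms of $F(M)$ were settled, we would have
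$g(M)\To^*g(F(M))\preceq F(M)$, and $M$ would be settled. So $F(M)$ contains an
unsettled term, and we iterate.
\end{proof}

\begin{proposition}[Surface steps]\label{prop:surface}
If $\n\preceq\m$ and $\n\Tos\n'$, then $\n'\preceq\m$.
\end{proposition}
\begin{proof}
We first show $M\fire q\preceq[M]$ whenever $M$ has a surface redex at $q$. Take
$g(M)=M\fire q$. A term in which $F$ fires $q$ is settled. For the other terms,
Lemma~\ref{lem:comm}(1) gives the hypothesis of Lemma~\ref{lem:branch}.

Suppose there is a branch of unsettled terms. It never fires $q$. By fairness the
redex at $q$ is never loud, so it is a component of every term of the branch. By
Lemma~\ref{lem:progress} the branch contains a round $M_a,\dots,M_b$, and
\[ M_a\fire q\ \To^*\ [M_a^\circ]\ \To^*\ [M_b]=F^{b-a}([M_a]) .\]
So $M_a$ is settled, a contradiction.

Now let $\n\To^*F^k(\m)$. Lemma~\ref{lem:comm}(1), applied term by term along this
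reduction, gives $\rr$ with $F^k(\m)\Tos\rr$ and $\n'\To^*\rr$. By the first part,
$\rr\preceq F^k(\m)$. Hence $\n'\preceq\m$.
\end{proof}

\begin{proposition}[Developments]\label{prop:dev}
If $\n\preceq\m$, then $\n^\bu\preceq\m$.
\end{proposition}
\begin{proof}
We first show $[M^\bu]\preceq[M]$ for all $M$. Take $g(M)=[M^\bu]$; the hypothesis of
Lemma~\ref{lem:branch} holds by Lemma~\ref{lem:comm}(2). A branch of unsettled terms
would contain a round $M_a,\dots,M_b$, so that $[M_a^\circ]\preceq[M_a]$. Take $\rr$
for $M_a$ as in Lemma~\ref{lem:outer}. Proposition~\ref{prop:surface} gives
$\rr\preceq[M_a]$. Since $[M_a^\bu]\To^*\rr$, the term $M_a$ is settled, a
contradiction.

Now $\n\To^*F^k(\m)$ implies $\n^\bu\To^*F^k(\m)^\bu\preceq F^k(\m)$.
\end{proof}

\begin{theorem}[Main, probabilistic CbV]\label{thm:main}
The full lifting of the computable term strategy $F$ is cofinal for $\To$. Hence, for
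every observation and every multi-distribution $\m$:
\begin{enumerate}
\item the greatest limit $\sem\m$ exists;
\item the sequence $\m,F(\m),F^2(\m),\dots$ has limit $\sem\m$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $\m\preceq\m$. Let $\n\preceq\m$. If $\n'$ comes from $\n$ by $\tob$-steps in
some of its terms, then $\n'\To^*\n^\bu$, and $\n'\preceq\m$ by
Proposition~\ref{prop:dev}. If it comes from $\n$ by $\oplus$-steps, then
$\n'\preceq\m$ by Proposition~\ref{prop:surface}. Every $\To$-step is a step of the
first kind followed by one of the second. So $\m$ absorbs all its reducts, and
Proposition~\ref{prop:cofinal} concludes.
\end{proof}

\begin{example}
Let $U$ be a set of terms closed under all outcomes of all steps. The weight that a
multi-distribution gives to $U$ is an observation. So $F$ maximizes the probability
of entering $U$, for all such sets at once. Singletons of normal forms give the
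observation of \cite{FG22}. Other choices are the set of values, or the terms that
exhibit a given finite part of an infinite normal form. The theorem also covers
observations that are not linear in the weights.
\end{example}

\section{Asymptotic Normalization: the Call-by-Name Case}\label{sec:cbn}

In CbN the same construction works with other components, and no scheduler is
needed.

Every term has a unique form $\lambda\vec x.R\vec N$, where $R$ is a variable, a
$\beta$-redex or a sum. In the last two cases $R$ is the \emph{top redex}, and in the
last case the term is \emph{exposed}. The $\beta$-reducts of an exposed term are
exposed. Put
\[ s(\lambda\vec x.(A\oplus B)\vec N)=1+s(A)+s(B),\qquad
   s(M)=0\ \text{ if $M$ is not exposed.} \]
The top redex is \emph{loud} if firing it changes $s$, and no other redex is loud.
Since $s(\lambda\vec x.A\vec N)\le s(A)$, a top sum is loud and negative. A top
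$\beta$-redex is loud, and positive, when firing it gives an exposed term.

The components are defined as follows.
\begin{itemize}
\item Those of $\lambda\vec x.(A\oplus B)\vec N$ are the $N_i$ and the components of
$A$ and of $B$.
\item Those of $\lambda\vec x.(\lambda y.P)Q\vec N$, if its top redex is loud, are
$P$, $Q$ and the $N_i$.
\item Any other term is its own only component, called a \emph{whole} component.
\end{itemize}
A quiet step is \emph{arming} if it gives a whole component a loud top redex. Quiet
runs, rounds and bands are defined as before. Define $F$ by Definition~\ref{def:F},
the selected redex being the only loud one.

\begin{theorem}[Main, probabilistic CbN]
Theorem~\ref{thm:main} holds in CbN for this strategy $F$.
\end{theorem}
\begin{proof}
\emph{Progress and fairness.} A $\beta$-step cannot expose a whole component: its top
redex, if any, is not loud, and other steps preserve the kind of $R$. A loud top
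$\beta$-redex stays loud under steps in $P$, $Q$ or $\vec N$, because reducts of
exposed terms are exposed. Each arming step lowers the number of whole components,
and no quiet step raises it. This gives Lemma~\ref{lem:quiet}, except for the clause
on sizes of contracta, which only the scheduler uses. Lemmas~\ref{lem:round}
and~\ref{lem:progress} follow with the same proofs. Since there is at most one loud
redex, Lemma~\ref{lem:progress}(1) gives fairness.

\emph{Top steps.} Lemma~\ref{lem:comm}(1) holds with the top redex in place of the
redex at $q$. Indeed, any other step lies in $\vec N$ or in an immediate part of $R$,
and commutes with the top step by substitution. This includes an $\oplus$-step in the
body $P$, which is still in a surface context after the top step. If the top redex is
not loud, the term is a whole component. So the proof of
Proposition~\ref{prop:surface} shows that absorption is preserved by top steps.

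\emph{Surface steps.} We claim that for every surface step $M\to\n$ there is $\rr$
such that $\n\To^*\rr$ and $[M]$ reduces to $\rr$ by top steps. We use induction on
the depth of the redex. For the top redex, take $\rr=\n$. Any other surface redex
lies in the body $P$ of a top redex $(\lambda y.P)Q$. Fire this top redex, both in $M$
and in the terms of $\n$. The original step becomes a surface step of smaller depth
between the results, and the induction hypothesis applies. The claim and the previous
paragraph give Proposition~\ref{prop:surface} in full.

Lemmas~\ref{lem:comm}(2) and~\ref{lem:outer} are proved for both calculi in
Appendix~\ref{app:syntax}. The proofs of Proposition~\ref{prop:dev} and
Theorem~\ref{thm:main} are then unchanged.
\end{proof}

\section{Conclusions}

In the probabilistic $\lambda$-calculi, an asymptotically normalizing strategy need
not depend on the observation, even if it must be computable, one-step and without
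memory. The price is efficiency. Our strategies are defined through searches, and we
give no complexity bound; for computing normal forms, the strategy of \cite{FG22} is
far simpler. We do not address the other questions collected in Problem~8 of
\cite{TLCA}.

\paragraph{Related work.}
The probabilistic calculi and their confluence are due to Faggian and Ronchi della
Rocca \cite{FR19}. Faggian and Guerrieri \cite{FG22} obtain asymptotic normalization
from factorization and random descent, one observation at a time. Faggian, Lopez and
Valiron \cite{FLV24} apply that method to surface normal forms in a quantum calculus.

Iterating complete developments is the classical multi-step cofinal strategy of Gross
and Knuth \cite[Ch.~13]{Bar84}. The Z-property \cite{DvO08,vO21} is its abstract form,
and Lemma~\ref{lem:Z} comes from that work. In countable confluent systems, shortest
paths to a cofinal sequence give one-step cofinal strategies (see \cite{EIR26} for a
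recent use), but these need not be computable. The closest effective result is
Statman's theorem for combinators \cite{Sta97}. Computable one-step strategies that
find \emph{normal forms} are due to Kennaway \cite{Ken89} and to Antoy and Middeldorp
\cite{AM96}. Cycle detection, and the use of the size of a term in place of memory, go
back to this line of work. Passing the turn by comparing colours is in the spirit of
Dijkstra's self-stabilizing protocols \cite{Dij74}. Finite extensions and loop erasure
are standard tools.

\appendix

\section{Proofs of the syntactic lemmas}\label{app:syntax}

\begin{proof}[Proof of Lemma~\ref{lem:comm}]
(1) In CbV, every proper ancestor of $q$ is an application with a child that is not a
value, so it is not a redex. The other redex is thus disjoint from the one at $q$, or
inside it. In the first case the two steps commute. In the second, it is a
$\tob$-step in $P$ or $V$ for a redex $(\lambda x.P)V$, or in $A$ or $B$ for a redex
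$A\oplus B$. The redex at $q$ survives, and its old contracta reduce to the new ones.

(2) We treat both calculi. For $\tob$-steps, use Lemma~\ref{lem:Z}(1). For
$\oplus$-steps, we claim that $(E[A\oplus B])^\bu=E'[A'\oplus B']$ for a surface
context $E'$, with $E[A]\Rrightarrow E'[A']$ and $E[B]\Rrightarrow E'[B']$. This is by
induction on $E$. The development commutes with the outermost constructor, except in
the CbN case $E=(\lambda y.E_1)Q$. There we substitute $Q^\bu$ for $y$ in the data
obtained for $E_1$.

By Section~\ref{sec:lambda}, $E'[A']\Rrightarrow(E[A])^\bu$, and likewise for $B$. So
firing the sum in $(E[A\oplus B])^\bu$ and then performing $\tob$-steps gives
$[\half(E[A])^\bu,\half(E[B])^\bu]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:outer}]
Write $N\ltimes N'$ if there is $\rr$ with $[N]\Tos^*\rr$ and $[N']\To^*\rr$. This
relation is reflexive, and it is preserved by prefixing a surface $\tob$-step on the
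left. It is compatible with $\oplus$: fire the sum on both sides first. In CbV it is
also compatible with application and with substitution of a value, and in CbN with
surface contexts, because both kinds of reduction are. We show $M^\circ\ltimes M^\bu$.

\emph{CbV.} Let $M^\ell$ be obtained by replacing each leaf $U$ of $M$ with $U^\bu$.
Then $M^\ell\ltimes M^\bu$, by induction on $M$. The two terms are equal if $M$ is a
value. If $M$ is a $\beta_v$-redex, one surface step leads from $M^\ell$ to $M^\bu$.
The other cases follow by compatibility.

Now use a second induction on $M$. If $M$ is its own component, $M^\circ=M^\bu$. If $M$
is a sum, $M^\circ=M^\ell$. If $M$ is a loud redex $(\lambda x.P)V$, one surface step
leads from $M^\circ=(\lambda x.P^\ell)V^\bu$ to $P^\ell[V^\bu/x]$, and
$P^\ell[V^\bu/x]\ltimes P^\bu[V^\bu/x]=M^\bu$. Any other application is not a redex,
and compatibility applies.

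\emph{CbN.} For a whole component, $M^\circ=M^\bu$. If $M$ has a loud top
$\beta$-redex, the top step leads from $M^\circ$ to $M^\bu$. If
$M=\lambda\vec x.(A\oplus B)\vec N$, induction gives
$A^\circ\oplus B^\circ\ltimes A^\bu\oplus B^\bu$. Place both sides in the surface
context $\lambda\vec x.\square\vec N^\bu$.
\end{proof}

\section{Proof of Proposition~\ref{prop:fair}: the orientation}\label{app:fair}

Write $q|d$ for the prefix of length $d$ of a position $q$. Call an orientation $o$
\emph{$d$-fair} if the following holds. Whenever a branch of $F_o$ starts from a term
with a loud redex at $q$, where $|q|\ge d$, and never fires that redex, it performs
infinitely many loud steps below $q|d$.

Along such a branch the redex at $q$ stays loud, and it is the only surface redex below
$q$. So the proposition holds for any orientation that is $d$-fair for all $d$: take
$d=|q|$.

We compute $o_1,o_2,\dots$ in turn, so that \emph{every} orientation that begins with
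$o_1,\dots,o_d$ is $d$-fair. For $d=0$ this is Lemma~\ref{lem:progress}(1). Assume that
$o_1,\dots,o_d$ are given.

\paragraph{A bound on growth.}
For $n\in\mathbb N$, let $T_n$ consist of the finite initial segments of branches, each
with a marked position $q$ of length at least $d$, such that:
\begin{itemize}
\item the segment follows $F_o$ for some $o$ that begins with $o_1,\dots,o_d$;
\item its first term has code at most $n$ and a loud redex at $q$;
\item it does not fire that redex, and performs at most $n$ loud steps below $q|d$.
\end{itemize}
Each step consults finitely many values of $o$. So the members of $T_n$ of a given
length form a finite set, which we can compute.

Suppose that $T_n$ is infinite. K\"onig's lemma gives an infinite sequence whose initial
segments all lie in $T_n$, with the same mark. The sets of orientations that realize
these segments are nested, closed and non-empty. By compactness, one orientation
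realizes them all, which contradicts $d$-fairness.

Hence $T_n$ is finite, and we can compute it by searching for a length with no members.
Let $B(n)>n$ be a computable number that exceeds $s(N)$ for every term $N$ occurring in
$T_n$. Define
\[ a_0=0,\qquad a_{i+1}=B(a_i),\qquad
   o_{d+1}(h)=i\bmod2\quad\text{for }a_i\le h<a_{i+1} .\]

\paragraph{Verification.}
Let $o$ begin with $o_1,\dots,o_{d+1}$. Suppose that a branch never fires the loud redex
at $q$, where $|q|\ge d+1$, and performs only finitely many loud steps below
$q'=q|(d+1)$. Let $p$ be the sibling of $q'$. By $d$-fairness, infinitely many loud steps
occur below $p$.

Discard an initial part of the branch, so that no loud step occurs below $q'$. Only
finitely many arming steps then occur below $q'$, and we discard these too. The colour of
$q'$ is now constant. Whenever a loud step occurs below $p$, the selection has preferred
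$p$ to $q'$. So $p$ has the same colour at all these steps.

The number $s(M|_p)$ changes only at loud steps below $p$. If a positive one were
followed by a negative one, the two would have the same peak, and so different colours.
Nor can all of them be negative. After discarding another initial part, they are
therefore all positive. Let $h_1<h_2<\cdots$ be their peaks. Then $h_k\ge k$, and
$o_{d+1}(h_k)$ is constant because the colour is.

Take any $i$ such that $a_i$ exceeds both $h_1$ and the code of the first remaining term.
Let $k$ be least with $h_k\ge a_i$. Then $k-1\le h_{k-1}<a_i$, so $k\le a_i$. The segment
up to and including the $k$-th loud step below $p$ thus belongs to $T_{a_i}$. Hence
$h_k<B(a_i)=a_{i+1}$, and $o_{d+1}(h_k)=i\bmod2$. This holds for all large $i$, which
contradicts the constancy of $o_{d+1}(h_k)$. So $o$ is $(d+1)$-fair.

The construction of $o_{d+1}$ from $o_1,\dots,o_d$ is uniform in $d$, so the resulting
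orientation is computable. \qed

\end{document}
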